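\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\allowdisplaybreaks

\title{Krall-Type Perturbations of Arbitrary Semi-Classical Weights\\ and Integrable Schlesinger Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haine has shown that the Laguerre and Jacobi polynomials, modified by one or two endpoint masses, are governed by integrable cases of the Painlev\'e III and V equations and by an integrable Schlesinger system. We extend this to every semi-classical functional, modified by any finite number of Dirac masses and their derivatives, at arbitrary points. The masses are coordinates on a solution of an autonomous Schlesinger system, which we solve in closed form for all initial data of Krall type and which has a complete set of rational first integrals. Each single mass gives rise to integrable cases of Painlev\'e III and V. In the opposite direction, we show that the nontrivial elementary first integrals disappear once a deformation of the exponential part of the weight is adjoined.
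\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification:} 33C47; 34M56.

\section{Introduction}

Let $\sigma$ be a quasi-definite linear functional on $\C[x]$, with moments $\mu_k$ and Stieltjes series $f=\sum_{k\geq0}\mu_kx^{-k-1}$. We assume that $\sigma$ is \emph{semi-classical}, that is,
\begin{equation}\label{sc}
Wf'=2Vf+U
\end{equation}
for some polynomials $U$, $V$ and $W\neq0$, where $'=\partial/\partial x$. Fix distinct points $c_1,\dots,c_N\in\C$ and positive integers $\nu_1,\dots,\nu_N$, with sum $\nu$. To the rational function
\begin{equation}\label{m}
m=\sum_{j=1}^Nm_j,\qquad m_j=\sum_{k=1}^{\nu_j}\frac{m_{jk}}{(x-c_j)^k},
\end{equation}
we attach the functional with Stieltjes series $f_m=f+m$, namely
\[
\sigma_m(p)=\sigma(p)+\sum_{j,k}m_{jk}\frac{p^{(k-1)}(c_j)}{(k-1)!}.
\]
Its monic orthogonal polynomials will be called \emph{Krall-type polynomials}. They satisfy
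\begin{equation}\label{rec}
xp_n=p_{n+1}+b_np_n+a_np_{n-1},\qquad a_n=h_n/h_{n-1},\qquad h_n=\sigma_m(p_n^2),
\end{equation}
and, by Laguerre's theory \cite{La,M}, a linear differential equation of second order. Koornwinder \cite{Ko} studied the Jacobi and Laguerre weights with masses at the endpoints. Derivatives of Dirac masses occur in the solutions of Krall's problem constructed in \cite{GHH,GY}.

Our starting point is the work of Haine \cite{H}. For the Laguerre and Jacobi weights with an endpoint mass $1/t$, and for the Gegenbauer weight with two equal endpoint masses, he proved \cite[Theorem 1.1]{H} that the recurrence relation and the differential equation are determined by solutions of
\begin{align}
\ddot q&=\frac{\dot q^2}{q}-\frac{\dot q}{t}+\frac{aq^2}{t}+cq^3,\label{P3}\\
\ddot q&=\Bigl(\frac1{2q}+\frac1{q-1}\Bigr)\dot q^2-\frac{\dot q}{t}+\frac{(q-1)^2}{t^2}\Bigl(aq+\frac bq\Bigr),\label{P5}
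\end{align}
where the dot is $d/dt$. Up to $q\mapsto1/q$ in \eqref{P3}, these cases of $P_{\rm III}$ and $P_{\rm V}$ are the only Painlev\'e equations with an elementary first integral, by results of Luka\v sevi\v c and Gromak; see \cite{GLS,ZF}. For the Jacobi weight with two independent endpoint masses, Haine found an integrable Schlesinger system \cite[Theorem 5.1]{H}. His first integrals come from computations particular to each weight. We show that integrability depends neither on the weight nor on the number, position or order of the masses.

After multiplying \eqref{sc} by suitable integer powers of the $x-c_j$, we may assume that $V$ and $W$ are polynomials with
\[
W(c_j)=0,\qquad \bigl(W'(c_j),V(c_j)\bigr)\neq(0,0),\qquad 1\leq j\leq N,
\]
and that $U$ is a rational function with no finite poles other than the $c_j$. Then $f_m$ satisfies \eqref{sc} with $U$ replaced by
\[
U_m=U+Wm'-2Vm.
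\]
We call the orders $\nu_j$ \emph{admissible} if, for generic $m$, the pole of $U_m$ at each $c_j$ has order exactly $\nu_j$. The coefficient of $(x-c_j)^{-\nu_j}$ in $U_m-U$ is $-(\nu_jW'(c_j)+2V(c_j))m_{j\nu_j}$, so all sufficiently large orders are admissible. Thus admissibility excludes no functional $\sigma_m$. For the weights in \cite{H}, all orders are admissible.

Put $\widetilde W=W\prod_j(x-c_j)^{\nu_j}$. For a fixed $d\geq-2$, let $\cA$ be the space of traceless rational $2\times2$ matrices $A$ such that $\widetilde WA$ is a polynomial and $A=O(x^d)$ at infinity. Laguerre's equation for $p_n$ is equivalent to a system $Z'=A_n(m)Z$, with $A_n(m)\in\cA$ for $d=\max(-1,\deg V-\deg W)$. Write $(\cdot)_-$ for the sum of the polar parts at the finite poles. A polynomial $\xi$ that vanishes at the zeros of $W$ defines the \emph{Schlesinger field}
\begin{equation}\label{D}
D_\xi A=H'+[H,A],\qquad H=(\xi A)_-.
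\end{equation}
Since $H-\xi A$ is a polynomial, $D_\xi$ is a quadratic vector field on $\cA$. The autonomous equation $\partial_sA=D_\xi A$ expresses the compatibility of $Z'=AZ$ and $\partial_sZ=HZ$, so its flow is isomonodromic.

\begin{Definition}
A \emph{formal solution} of $A$ at $c$ is a pair $(\psi,\ell)$, with $\psi\in\C[[x-c]]^2$, $\psi(c)\neq0$ and $\ell\in\C((x-c))$, such that $\psi'+\ell\psi=A\psi$. We say that $A\in\cA$ is \emph{of Krall type} if at each $c_j$ the matrix $WA$ has a pole of order exactly $\nu_j$ and there is a formal solution $(\psi_j,\ell_j)$ with $W\ell_j$ regular. The set of such $A$ is denoted by $\cS$.
\end{Definition}

At a simple zero of $W$, the condition on $\ell_j$ just says that $c_j$ is a regular singular point. No condition is put on the monodromy, so the elements of $\cS$ need not come from orthogonal polynomials. A family of vector fields of generic rank $r$ on an irreducible variety $\cK$ is said to have a \emph{complete set} of rational first integrals if it has $\dim\cK-r$ algebraically independent ones.

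\begin{Theorem}\label{main}
Let $\sigma$ be any semi-classical functional, let $c_1,\dots,c_N$ be any distinct points, and let the orders $\nu_j$ be admissible. Let $\xi$ range over the polynomial multiples of $W$.
\begin{itemize}
\item[$(a)$] The matrices $A_n(m)$, $n\geq1$, determine the recurrence relation and the differential equation of the Krall-type polynomials. They solve the Schlesinger system
\begin{equation}\label{system}
\delta_\xi A_n=D_\xi A_n,
\end{equation}
where $\delta_\xi$ is the affine vector field $\delta_\xi m=(\xi U_m/W)_-$ on the space $\C^\nu$ of masses. For generic $m$, these fields span $\C^\nu$ and $A_n(m)$ is of Krall type.
\item[$(b)$] The system is integrable. On every irreducible component of the Zariski closure of $\cS$, the fields $D_\xi$ have a complete set of rational first integrals. For every initial value in $\cS$, the solution of $\partial_sA=D_\xi A$ is a rational function of $s$ and of at most $\nu$ exponentials $e^{\lambda s}$, given by \eqref{R} and \eqref{delta} below.
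\item[$(c)$] Put $m_{j1}=1/t$ for one index $j$, and fix the other $m_{ik}$ so that the functional at $t=\infty$ is quasi-definite. If $y_n=-t\,\partial_t\log h_n$ is not identically zero, then for every constant $\rho\neq0$ the function $\rho y_n/t$ solves \eqref{P3} and $1-\rho y_n$ solves \eqref{P5}, with the parameters \eqref{par3} and \eqref{par5}. The quantities $a_n$, $b_n$ and $A_n$ are rational functions of $y_n$ and $t\dot y_n$, with coefficients independent of $t$.
\end{itemize}
\end{Theorem}

We refer to the $D_\xi$ with $W\mid\xi$ as the \emph{mass fields}. Varying the exponential part of a semi-classical weight also produces Schlesinger fields \cite{BEH,M}, and one may ask whether these are ever integrable. They are not, unless they reduce to a change of the variable $x$. The following statement is made precise in Theorem \ref{nonint} and Corollary \ref{maximal}.

\begin{Theorem}\label{converse}
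Consider traceless $2\times2$ systems up to conjugation, with fixed poles of total order at least four, each of which is simple or irregular of minimal order, and with arbitrary fixed exponents. A Schlesinger field that is not an infinitesimal M\"obius transformation has no elementary first integral other than functions of the irregular times. If masses are added at non-resonant unramified poles, the same holds for the common first integrals of this field and the mass fields.
\end{Theorem}

In particular, the deformation attached to a double pole is integrable precisely when that pole is a regular singular point (Corollary \ref{double}). This extends the Luka\v sevi\v c--Gromak alternative to any number of degrees of freedom. Deformations that move the poles are not considered here.

Section \ref{s2} sets up Laguerre's system. Parts $(a)$ and $(b)$ of Theorem \ref{main} are proved in Section \ref{s3}, which also expresses the mass fields through the Toda hierarchy and its master symmetries. Section \ref{s4} proves part $(c)$ and recovers the parameters of \cite[Theorem 1.1]{H}. Theorem \ref{converse} is the subject of Section \ref{s5}.

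Several of our tools are classical. Determinant formulas for the addition of masses are due to Uvarov \cite{U}, and the persistence of the semi-classical property is discussed in \cite{MM}. Lemma \ref{dress} is a unipotent variant of the Schlesinger transformations of Jimbo and Miwa \cite{JM}; compare \cite{BC}. For isomonodromic flows generated by vector fields in $x$, see \cite{BF}. Kitaev \cite{Ki}, partly following Bolibruch, used rational gauge transformations to reduce the extra deformations that exist at resonant \emph{simple} poles, and general resonant connections are studied in \cite{BM}. The poles in Theorem \ref{main} are multiple and their exponents are arbitrary. The proof of Theorem \ref{converse} expands a first integral around an autonomous limit, as \.Zo\l\k{a}dek and Filipuk \cite{Z,ZF} did for the Painlev\'e equations. Their elliptic curves are replaced by hyperelliptic Jacobians, in the matrix model of Jacobi, Mumford and Beauville \cite{B,Mu}.

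\section{Semi-classical orthogonal polynomials and Laguerre's system}\label{s2}

We recall the matrix form of Laguerre's equation \cite{M}, in a traceless gauge. We use the notation
\[
G[A]=G'G^{-1}+GAG^{-1},\qquad \Lambda(\ell,u)=\begin{pmatrix}\ell&u\\0&-\ell\end{pmatrix},\qquad E=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\]
One has $(G_1G_2)[A]=G_1[G_2[A]]$ and, for a scalar $\varphi$,
\begin{equation}\label{unip}
(I+\varphi E)[\Lambda(\ell,u)]=\Lambda(\ell,u+\varphi'-2\ell\varphi).
\end{equation}

The Hankel determinants of $\sigma_m$ are polynomials in $m$ that do not vanish at $m=0$. Hence $p_n$ and $h_n$ are rational in $m$, and our identities are identities of rational functions. Write $p_nf_m=\hat p_n+\varepsilon_n$, where $\hat p_n$ is a polynomial and $\varepsilon_n=h_nx^{-n-1}+O(x^{-n-2})$. For $n\geq1$ set
\[
\Pi_n=\begin{pmatrix}p_n&-\hat p_n\\p_{n-1}/h_{n-1}&-\hat p_{n-1}/h_{n-1}\end{pmatrix},\qquad Y_n=\Pi_n(I+f_mE).
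\]
The second column of $Y_n$ is $(\varepsilon_n,\varepsilon_{n-1}/h_{n-1})^{\mathsf T}$. Therefore, as formal series at infinity,
\begin{equation}\label{Y}
Y_n=\bigl(I+O(1/x)\bigr)\diag(x^n,x^{-n}),
\end{equation}
and the polynomial $\det\Pi_n$ equals $1$. With $\ell=V/W$, we define
\begin{equation}\label{An}
A_n(m)=Y_n[\Lambda(\ell,0)]=\Pi_n[\Lambda(\ell,U_m/W)].
\end{equation}
The two expressions agree by \eqref{unip}. The first controls $A_n$ at infinity and the second at the finite points, so $A_n(m)\in\cA$.

\begin{Lemma}\label{determine}
If $\sigma_m$ is quasi-definite, the polynomial solutions of $\psi'+\ell\psi=A_n\psi$ are the constant multiples of the first column of $\Pi_n$.
\end{Lemma}

\begin{proof}
Write $\psi=\Pi_n(\varphi_1,\varphi_2)^{\mathsf T}$ with polynomials $\varphi_i$. The equation becomes $\varphi_1'=(U_m/W)\varphi_2$, $\varphi_2'=-2\ell\varphi_2$. It follows that $\varphi_1-f_m\varphi_2$ is constant. The Stieltjes series of a quasi-definite functional is not rational, so $\varphi_2=0$ and $\varphi_1$ is constant.
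\end{proof}

Thus $A_n$ determines the monic polynomial $p_n$, and the sequence $(A_n)$ determines \eqref{rec}. Laguerre's second-order equation is obtained by eliminating the second component of $\psi$.

\section{Krall-type systems and integrable Schlesinger equations}\label{s3}

In this section $\xi$ is a multiple of $W$. Let $A\in\cA$ have at each $c_j$ a formal solution $(\psi_j,\ell_j)$ with $W\ell_j$ regular. Choose $\Phi_j\in SL_2(\C[[x-c_j]])$ with first column $\psi_j$. Then
\begin{equation}\label{local}
A=\Phi_j[\Lambda(\ell_j,u_j)],
\end{equation}
where $Wu_j$ has the same pole order at $c_j$ as $WA$. The nilpotent matrix $E_j=\Phi_jE\Phi_j^{-1}$ acts by $E_jv=\psi_j\det(\psi_j,v)$. The kernels
\[
K_{ij}(x,y)=\frac{\det(\psi_i(x),\psi_j(y))}{x-y}
\]
are power series in $x-c_i$ and $y-c_j$, also when $i=j$. For $m$ as in \eqref{m}, define an operator on the $\nu$-dimensional space $\bigoplus_j\C[[x-c_j]]/(x-c_j)^{\nu_j}$ by
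\[
(K_m\varphi)_i(x)=\sum_j\Res_{y=c_j}K_{ij}(x,y)m_j(y)\varphi_j(y)\,dy,
\]
and put $\tau(m)=\det(1+K_m)$. This is a polynomial with $\tau(0)=1$. Where $\tau(m)\neq0$, let $(\Psi_j)=(1+K_m)^{-1}(\psi_j)$, the operator acting on each of the two components, and define
\begin{equation}\label{R}
R_mv=v+\sum_j\bigl(m_j\Psi_j\det(\psi_j,v)\bigr)_-\quad(v\in\C^2),\qquad A^m=R_m[A].
\end{equation}
Finally, let $\delta_\xi$ be the affine vector field on $\C^\nu$ given by
\begin{equation}\label{delta}
\delta_\xi m_j=\bigl(\xi(u_j+m_j'-2\ell_jm_j)\bigr)_-.
\end{equation}
The right-hand side has a pole of order at most $\nu_j$, because $\xi(c_j)=0$ and $\xi\ell_j$ is regular.

\begin{Theorem}\label{integrable}
$(a)$ We have $A^m\in\cA$ and $\delta_\xi A^m=D_\xi A^m$. In particular, the integral curve of $D_\xi$ through $A$ is $A^{m(s)}$, where $m(s)$ solves the linear system with constant coefficients $\partial_sm=\delta_\xi m$, $m(0)=0$.

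$(b)$ Let $\cK\subset\cA$ be an irreducible variety to which the mass fields are tangent and in which $\cS\cap\cK$ is Zariski dense. Then these fields have a complete set of rational first integrals on $\cK$. Every irreducible component of the closure of $\cS$ is such a variety.
\end{Theorem}

We first characterize $R_m$.

\begin{Lemma}\label{dress}
If $\tau(m)\neq0$, then $R=R_m$ is the unique rational matrix with $R(\infty)=I$ and no poles outside $\{c_j\}$ such that $G_j=R(I-m_jE_j)$ is regular at $c_j$ for each $j$. Moreover, $\det R=\det G_j=1$.
\end{Lemma}

\begin{proof}
The polar part of a Laurent series $\varphi$ at $c_j$ is $\Res_{y=c_j}\varphi(y)\,dy/(x-y)$. Hence, at $c_i$,
\[
R(x)\psi_i(x)=\psi_i(x)-\sum_j\Res_{y=c_j}K_{ij}(x,y)m_j(y)\Psi_j(y)\,dy.
\]
So $G_i\psi_i=R\psi_i$ is regular and congruent to $\Psi_i$ modulo $(x-c_i)^{\nu_i}$. Let $\chi_i$ be the second column of $\Phi_i$. Since $\det(\psi_i,\chi_i)=1$, formula \eqref{R} shows that $R\chi_i-m_i\Psi_i$ is regular. Therefore $G_i\chi_i=R\chi_i-m_iR\psi_i$ is regular, and so is $G_i$. As $\det(I-m_iE_i)=1$, the rational function $\det R$ has no poles and equals $1$. If $\widetilde R$ has the same properties, then $\widetilde RR^{-1}$ has no poles and equals $I$.
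\end{proof}

\begin{proof}[Proof of Theorem \ref{integrable}]
$(a)$ From $R_m=G_j(I+m_jE_j)$, \eqref{unip} and \eqref{local} we get
\begin{equation}\label{localm}
A^m=(G_j\Phi_j)\bigl[\Lambda(\ell_j,u_j+m_j'-2\ell_jm_j)\bigr].
\end{equation}
At all other points, infinity included, $R_m$ is regular and invertible. Hence $A^m\in\cA$. Put $H=(\delta_\xi R_m)R_m^{-1}$. Modulo series regular at $c_j$,
\[
H\equiv(\delta_\xi m_j)\,G_jE_jG_j^{-1},\qquad \xi A^m\equiv\xi(u_j+m_j'-2\ell_jm_j)\,G_jE_jG_j^{-1}.
\]
By \eqref{delta}, $H$ and $\xi A^m$ have the same polar part at each $c_j$. Neither has other finite poles, and $H(\infty)=0$. Thus $H=(\xi A^m)_-$. Differentiating $A^m=R_m[A]$ gives $\delta_\xi A^m=H'+[H,A^m]=D_\xi A^m$.

$(b)$ Let $A\in\cS$. For $m$ near $0$, the series $W(u_j+m_j'-2\ell_jm_j)$ has a pole of order exactly $\nu_j$. So $A^m\in\cS$ by \eqref{localm}. Since the jets of $\xi/W$ at the $c_j$ can be prescribed freely, the fields $\delta_\xi$ span $\C^\nu$ at such $m$. By $(a)$, for a polynomial $F$ on $\cA$,
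\begin{equation}\label{jets}
F(A^m)\equiv0\quad\Longleftrightarrow\quad(D_{\xi_1}\cdots D_{\xi_k}F)(A)=0\ \text{ for all $k\geq0$ and all $\xi_1,\dots,\xi_k$}.
\end{equation}
In particular, if $F$ vanishes on $\cS$, so does $D_\xi F$. The mass fields are therefore tangent to the closure of $\cS$, and hence to each of its components.

Now let $r$ be the generic rank of the mass fields on $\cK$. For $A\in\cS\cap\cK$, let $O_A$ be the Zariski closure of the image of $m\mapsto A^m$. By \eqref{jets}, $O_A\subset\cK$. Near $m=0$ the image of the differential of this map is spanned by the $D_\xi$, so $\dim O_A\leq r$. By Cramer's rule, $\tau^2$ and $\tau^2A^m$ are polynomials in $m$ of degree at most $2\nu$. Hence $O_A$ has degree at most $d_0=(2\nu)^\nu$, and it is the common zero set of polynomials of degree at most $d_0$.

For any $B\in\cK$, let $I_B$ be the space of polynomials $F$ of degree at most $d_0$ such that $(D_{\xi_1}\cdots D_{\xi_k}F)(B)=0$ for all $k\geq0$ and all $\xi_i$. These are linear conditions on $F$ with coefficients polynomial in $B$. On the Zariski open set where their rank is maximal, $B\mapsto I_B$ is thus a morphism to a Grassmannian. By Taylor's formula it is constant along the integral curves of each $D_\xi$. Take $A\in\cS$ in this open set. The zero set of $I_A$ is $O_A$, by \eqref{jets}, and each $B$ lies in the zero set of $I_B$. So the fibre through $A$ is contained in $O_A$ and has dimension at most $r$. The image therefore has dimension at least $\dim\cK-r$, and the ratios of the Pl\"ucker coordinates of $I_B$ provide the required first integrals.
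\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,$(a)$, $(b)$]
Take $A=A_n(0)$. By \eqref{An} we may choose $\Phi_j=\Pi_n(0)$, $\ell_j=V/W$ and $u_j=U/W$. Then \eqref{delta} is the field in \eqref{system}. The matrix
\[
Y_n(m)Y_n(0)^{-1}=\Pi_n(m)(I+mE)\Pi_n(0)^{-1}
\]
is rational and equals $I$ at infinity, by \eqref{Y}. Its product with $I-m_jE_j$ is $\Pi_n(m)(I+(m-m_j)E)\Pi_n(0)^{-1}$, which is regular at $c_j$. By Lemma \ref{dress} it is $R_m$, whence
\begin{equation}\label{explicit}
Y_n(m)=R_mY_n(0),\qquad A_n(m)=A_n(0)^m.
\end{equation}
Theorem \ref{integrable}\,$(a)$ now gives \eqref{system}. For generic $m$, admissibility shows that the $\delta_\xi$ span $\C^\nu$ and, by \eqref{An}, that $A_n(m)\in\cS$. With Lemma \ref{determine}, this proves $(a)$. Part $(b)$ follows from Theorem \ref{integrable}, since $A^m$ is rational in $m$.
\end{proof}

In \eqref{explicit}, $K_{ij}$ is the Christoffel--Darboux kernel of $\sigma$, and the $(1,1)$ entry of the first identity is Uvarov's formula for $p_n$.

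\begin{Remark}[Simple masses]\label{simple}
Suppose that $U$ is a polynomial, $W'(c_j)\neq0$ and $\nu_j=1$, and that $\alpha_j=2V(c_j)/W'(c_j)\neq-1$. Put $m_{j1}=1/t_j$ and expand
\[
A=\frac{B_j}{(x-c_j)^2}+\frac{C_j}{x-c_j}+S_j+O(x-c_j).
\]
Choosing $\xi$ with $\xi'(c_j)=1$ and $\xi'(c_i)=0$ for $i\neq j$ turns \eqref{system} into
\begin{equation}\label{Nmass}
(\alpha_j+1)t_j\frac{\partial A}{\partial t_j}=-\frac{B_j}{(x-c_j)^2}+\frac{[B_j,A]}{x-c_j},\qquad1\leq j\leq N.
\end{equation}
For the Laguerre and Jacobi weights with endpoint masses, these are the Schlesinger equations of \cite{H}, up to a diagonal gauge transformation.

Here $\cS$ is defined by $B_j\neq0$ and $\det B_j=\tr B_jC_j=0$. Indeed, \eqref{local} gives $\det A=O((x-c_j)^{-2})$, which is equivalent to the two equations. Conversely, if they hold, conjugate $B_j$ to $E$. Then $C_j$ is upper triangular, with diagonal $(\rho_j,-\rho_j)$ say. The gauge transformation $\diag((x-c_j)^{1/2},(x-c_j)^{-1/2})$ produces a simple pole with exponents $\pm\vartheta_j/2$, where
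\[
\vartheta_j^2=(2\rho_j+1)^2+4\tr B_jS_j.
\]
The flows preserve the local monodromy, so the $\vartheta_j^2$ are $N$ explicit rational first integrals of \eqref{Nmass}, invariant under conjugation.
\end{Remark}

The Toda fields $\mathsf T_k$ and their master symmetries $\mathsf V_k$ are the vector fields induced on the recurrence coefficients by $\mathsf T_k\mu_i=\mu_{i+k}$ and $\mathsf V_k\mu_i=i\mu_{i+k}$; see \cite{FG,H}. The identities found case by case in \cite{H} have the following common form.

\begin{Corollary}
Write $\xi=\sum\xi^{[k]}x^k$ and $\xi'+2\xi V/W=\sum\zeta^{[k]}x^k$. On the recurrence coefficients of $\sigma_m$,
\[
\delta_\xi=-\sum_k\xi^{[k]}\mathsf V_{k-1}-\sum_k\zeta^{[k]}\mathsf T_k.
\]
\end{Corollary}

\begin{proof}
The series $\delta_\xi f_m$ consists of the negative powers of $x$ in $\xi(f_m'-2\ell f_m)$. Multiplying by $x^i$ and taking the coefficient of $1/x$ gives $\delta_\xi\mu_i=-\sigma_m\bigl(i\xi x^{i-1}+(\xi'+2\xi\ell)x^i\bigr)$.
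\end{proof}

\section{A single mass and the equations $P_{\rm III}$ and $P_{\rm V}$}\label{s4}

We now prove Theorem \ref{main}\,$(c)$. The Painlev\'e equations for $y_n$ turn out to have an elementary origin, which does not even require the semi-classical property.

\begin{Theorem}\label{painleve}
Add a mass $1/t$ at a point $x_0$ to a quasi-definite functional $\sigma^*$ with monic orthogonal polynomials $p_i^*$ and norms $h_i^*$. Put $k_n=\sum_{i<n}p_i^*(x_0)^2/h_i^*$. Then
\begin{equation}\label{yn}
y_n=-t\,\partial_t\log h_n=\frac{(k_{n+1}-k_n)\,t}{(t+k_n)(t+k_{n+1})}.
\end{equation}
Suppose $p_n^*(x_0)\neq0$, and let $\Gamma_n=(k_{n+1}+k_n)/(k_{n+1}-k_n)$ and $\rho\neq0$. Then $\rho y_n/t$ solves \eqref{P3} with
\begin{equation}\label{par3}
a=-\Gamma_n/\rho,\qquad c=1/\rho^2,
\end{equation}
and $1-\rho y_n$ solves \eqref{P5} with
\begin{equation}\label{par5}
a=\frac1{2\rho^2},\qquad b=\frac{\Gamma_n}{\rho}-\frac12-\frac1{2\rho^2}.
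\end{equation}
Moreover, $t$ is a rational function of $y_n$ and $t\dot y_n$.
\end{Theorem}

\begin{proof}
The mass changes the Gram matrix of $p_0^*,\dots,p_{n-1}^*$ by a matrix of rank one, and multiplies its determinant by $1+k_n/t$. Hence $h_n=h_n^*(t+k_{n+1})/(t+k_n)$, which gives \eqref{yn}. It follows that
\[
\frac1{y_n}-\Gamma_n=\frac{t+k_nk_{n+1}/t}{k_{n+1}-k_n},\qquad-\frac{t\dot y_n}{y_n^2}=\frac{t-k_nk_{n+1}/t}{k_{n+1}-k_n}.
\]
The sum of these identities expresses $t$ as claimed. The difference of their squares gives
\[
(t\dot y_n/y_n)^2=1-2\Gamma_ny_n+y_n^2.
\]
For $q=\rho y_n/t$ and $q=1-\rho y_n$, this reads respectively
\[
\Bigl(\frac{t\dot q}{q}+1\Bigr)^2=1+2atq+ct^2q^2,\qquad\frac{t^2\dot q^2}{2q(q-1)^2}-aq+\frac bq=\mathrm{const},
\]
with the parameters \eqref{par3} and \eqref{par5}. As $\dot y_n\not\equiv0$, differentiation yields \eqref{P3} and \eqref{P5}.
\end{proof}

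Since $a_n$, $b_n$ and $A_n$ are rational in $t$, this completes the proof of Theorem \ref{main}.

\begin{Remark}
For the weight $x^\alpha e^{-x}$ and $x_0=0$, one has $k_{n+1}/k_n=(n+\alpha+1)/n$. With $\rho=\alpha+1$, \eqref{par3} becomes $a=-(2n+\alpha+1)/(\alpha+1)^2$, $c=1/(\alpha+1)^2$.

For $x^\beta(1-x)^\alpha$ and $x_0=0$, one has
\[
\frac{k_{n+1}}{k_n}=\frac{(n+\beta+1)(n+\alpha+\beta+1)}{n(n+\alpha)},\qquad\Gamma_n=\frac{\gamma_n^2-\alpha^2+(\beta+1)^2}{2(\beta+1)\gamma_n},
\]
where $\gamma_n=2n+\alpha+\beta+1$. With $\rho=(\beta+1)/\gamma_n$, \eqref{par5} becomes $a=\gamma_n^2/(2(\beta+1)^2)$, $b=-\alpha^2/(2(\beta+1)^2)$.

For $(1-x^2)^\alpha$ with equal masses at $\pm1$, write $n=2k+\epsilon$ with $\epsilon\in\{0,1\}$. The variable $1-x^2$ reduces this case to the previous one, with $(n,\alpha,\beta)$ replaced by $(k,\epsilon-\frac12,\alpha)$. This gives $a=(2n+2\alpha+1)^2/(8(\alpha+1)^2)$, $b=-1/(8(\alpha+1)^2)$. These are the three cases of \cite[Theorem 1.1]{H}.
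\end{Remark}

\section{Deformations of the weight and the loss of integrability}\label{s5}

To treat all poles alike, we choose the coordinate $x$ so that infinity is not singular. A M\"obius transformation alters $H$ in \eqref{D} only by a constant matrix. This is immaterial here, because we work modulo conjugation, as one does in deriving the Painlev\'e and Garnier equations.

Let $W$ be monic of degree $g+3$, with $g\geq1$. Let $A=M/W$, where $M$ is a traceless polynomial matrix of degree at most $g+1$, and put
\[
P=-\det M=\tfrac12\tr M^2,\qquad Q=P/W^2.
\]
At each zero $c$ of $W$, of multiplicity $e$, we prescribe one of the two standard local types. With $z=x-c$, they are
\begin{align*}
&\text{unramified:}&Q&=(T_ez^{-e}+\dots+T_2z^{-2}+\theta z^{-1})^2+O(z^{-e}),&&T_e\neq0\text{ if }e\geq2,\\
&\text{ramified:}&Q&=T_{2e-1}z^{-2e+1}+\dots+T_{e+1}z^{-e-1}+O(z^{-e}),&&T_{2e-1}\neq0,\ e\geq2.
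\end{align*}
We write $T$ for the collection of all the \emph{times} $T_k$, and $\theta$ for the collection of all the \emph{exponents}. The conditions amount to
\begin{equation}\label{P}
P=P_{T,\theta}+W\eta,\qquad\eta=\eta_0+\eta_1x+\dots+\eta_{g-1}x^{g-1},
\end{equation}
where $P_{T,\theta}$ has degree less than $g+3$ and depends polynomially on $(T,\theta)$. Let $\cM_\theta$ be the space of conjugacy classes of such $A$, with $\theta$ fixed and $T$ variable, for which $P$ has $2g+2$ simple roots.

Let $\xi$ vanish at the zeros of $W$. Since $H-\xi A$ is regular,
\[
D_\xi Q=\tr(AH')=\xi Q'+2\xi'Q+O(z^{-e}).
\]
At a ramified pole the times therefore obey a linear equation. At an unramified pole the polar part $\omega=T_ez^{-e}+\dots+\theta z^{-1}$ obeys $D_\xi\omega=((\xi\omega)')_-$, and the right-hand side has no residue and does not involve $\theta$. Thus $D_\xi$ is a vector field on $\cM_\theta$, and it acts on $T$ by a linear field $\delta$ independent of $\theta$. It depends only on the remainder of $\xi$ modulo $W$. If this remainder has degree at most two, $D_\xi$ is an infinitesimal M\"obius transformation.

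A germ of a function on a variety is \emph{elementary} if it lies in a field obtained from the rational functions by successively adjoining algebraic functions, exponentials and logarithms.

\begin{Theorem}\label{nonint}
Suppose that the remainder of $\xi$ modulo $W$ has degree at least three. Then, for every $\theta$, every elementary first integral of $D_\xi$ on $\cM_\theta$ is a function of $T$ alone.
\end{Theorem}

We introduce coordinates, prove two lemmas on the Jacobian of $y^2=P(x)$, and then deduce the theorem by a scaling argument.

Fix $P$ with $2g+2$ simple roots and leading coefficient $a_0^2$, and let $J$ be the Jacobian of the curve $\mathcal C\colon y^2=P(x)$. The matrices $M$ with this $P$ form, up to conjugation, an open subset of $J$ \cite{B}. Explicitly, conjugate the leading coefficient of $M$ to $\diag(a_0,-a_0)$ and put $a=M_{11}$, $b=M_{12}$. Generically we can normalize $b=\prod_{i=1}^g(x-x_i)$. The point of $J$ is the class of the divisor $\sum_i(x_i,y_i)$, where $y_i=a(x_i)$. Conversely, $a$ is determined by its values $y_i$, its leading coefficient $a_0$ and the condition $\deg(P-a^2)\leq2g$, and then $M_{21}=(P-a^2)/b$. So $(T,\eta,x_1,\dots,x_g)$ are local coordinates at a generic point of $\cM_\theta$.

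From now on $z$ and $w$ are independent variables. The vector field $X(z)$ defined by $X(z)M(x)=[M(z),M(x)]/(x-z)$ preserves $P$ and the leading coefficient of $M$. Its $(1,2)$ entry at $x=x_i$ gives
\[
X(z)x_i=-\frac{2y_i\,b(z)}{(z-x_i)b'(x_i)},\qquad\text{whence}\qquad\sum_i\frac{x_i^k\,X(z)x_i}{y_i}=-2z^k\quad(0\leq k<g)
\]
by Lagrange interpolation. Thus, on $J$, we have $X(z)=\sum_{k<g}z^kX_k$, where the $X_k$ form a basis of the translation-invariant fields. Put
\[
\langle\varphi(z)\rangle=\sum_{W(c)=0}\Res_{z=c}\frac{\xi(z)\varphi(z)}{W(z)}\,dz.
\]
Then $H=\langle M(z)/(x-z)\rangle$, and
\begin{equation}\label{split}
D_\xi=X+D^0,\qquad X=\sum_{k<g}\langle z^k\rangle X_k,\qquad D^0A=H'.
\end{equation}
By the residue theorem, the hypothesis of Theorem \ref{nonint} says exactly that $X\neq0$.

Let $\widehat P(x,z)$ be obtained from $P$ by replacing $x^{2k}$ with $2x^kz^k$ and $x^{2k+1}$ with $x^kz^k(x+z)$. A symmetric polynomial that vanishes on the diagonal is divisible by $(x-z)^2$, so
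\[
\tr M(x)M(z)=\widehat P(x,z)+(x-z)^2\wp(x,z),\qquad\wp(x,z)=\sum_{i,k<g}\wp_{ik}x^iz^k.
\]
The $\wp_{ik}$ are rational functions on $J$, a form of the $\wp$-functions of Klein and Baker \cite{Ba}. Since $\eta$ is the polynomial part of $P/W$ and $D^0P/W=-\langle\tr M(x)M(z)/(x-z)^2\rangle$, we obtain
\begin{equation}\label{Deta}
D^0\eta_i=-\sum_k\langle z^k\rangle\wp_{ik}+\text{a polynomial in }(T,\theta,\eta).
\end{equation}

\begin{Lemma}\label{jacobian}
Assume that $J$ is simple and $X\neq0$. Let $F=v_0+\sum\gamma_r\log v_r$, with $\gamma_r\in\C$ and the $v_r$ algebraic over $\C(J)$. If
\[
XF=\sum_{i,k}\lambda_i\langle z^k\rangle\wp_{ik}+\mathrm{const}
\]
for some $\lambda\in\C^g$, then $F$ is constant and $\lambda=0$.
\end{Lemma}

\begin{proof}
We first find the poles of $\wp$. The Abel map is an isomorphism from the nonspecial divisors of degree $g$ onto the complement of a subset of codimension at least two in $J$. At a nonspecial divisor with finite support, $M$ is regular by Hermite interpolation. So it suffices to let $x_1\to\infty$, with $y_1\sim\epsilon a_0x_1^{g+1}$, $\epsilon=\pm1$, the other points being fixed and generic. We have
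\begin{gather*}
\tr M(x)M(z)=P(z)\frac{b(x)}{b(z)}+P(x)\frac{b(z)}{b(x)}-b(x)b(z)\Bigl(\frac{a(x)}{b(x)}-\frac{a(z)}{b(z)}\Bigr)^2,\\
\frac1{x-z}\Bigl(\frac{a(x)}{b(x)}-\frac{a(z)}{b(z)}\Bigr)=a_0-\sum_i\frac{y_i}{b'(x_i)(x-x_i)(z-x_i)}=(1-\epsilon)a_0+O(1/x_1).
\end{gather*}
Hence $\wp$ stays bounded if $\epsilon=1$. If $\epsilon=-1$, then
\begin{equation}\label{pole}
\wp(x,z)=-4a_0^2x_1^2\,\tilde b(x)\tilde b(z)+O(x_1),\qquad\tilde b(x)=\prod_{i\geq2}(x-x_i).
\end{equation}
So the $\wp_{ik}$ have poles of order at most two along a single translate $\Theta$ of the theta divisor, and no other poles. Recall that $\Theta$ is irreducible and $h^0(J,\Theta)=1$.

Next, the definition of $X(w)$ gives
\[
X(w)\wp(x,z)=\frac{\tr\bigl([M(w),M(x)]M(z)\bigr)}{(z-x)(x-w)(z-w)},
\]
which is symmetric in $w,x,z$. The functions $\varphi_k=\sum_i\lambda_i\wp_{ik}$ therefore satisfy $X_l\varphi_k=X_k\varphi_l$. Applying $X_l$ to the hypothesis, we get $X(X_lF-\varphi_l)=0$. As $J$ is simple, the orbits of $X$ are Zariski dense, so rational first integrals of $X$ are constant. The same holds for algebraic ones, by considering the minimal polynomial. Thus
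\[
X_lF=\varphi_l+\mathrm{const},\qquad0\leq l<g.
\]
In particular $dF$ is a rational form. Averaging over a Galois group, we may assume that all $v_r$ are rational. We may also assume that the $\gamma_r$ are linearly independent over $\mathbb Q$. The residues of $dF$ vanish outside $\Theta$, so for $r\geq1$ the divisor of $v_r$ is a multiple of $\Theta$, and $v_r$ is constant. Then $v_0$ has at most a simple pole along $\Theta$ and no other pole, so it too is constant. Hence $F$ and all the $\varphi_l$ are constant. By \eqref{pole}, the linear form $x^i\mapsto\lambda_i$ vanishes on every monic polynomial of degree $g-1$, and $\lambda=0$.
\end{proof}

\begin{Lemma}\label{simpleJ}
For $\theta=0$ and very general $(T,\eta)$, the polynomial \eqref{P} has $2g+2$ simple roots and $J$ is simple.
\end{Lemma}

\begin{proof}
Let $W^\flat$ be obtained from $W$ by lowering the multiplicity of each ramified pole to one. The closure of the family \eqref{P} is stable under adding multiples of $W^\flat$ of degree at most $2g+2$. Take a member $P_0$ of degree $2g+2$. Its common roots with $W^\flat$, which we call \emph{fixed}, are the simple poles and the ramified poles. They are simple roots of $W^\flat$, so $P_0+sW^\flat$ has simple roots for generic $s$. This proves the first assertion, and the lemma if $g=1$.

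Let $g\geq2$, so that $\deg W^\flat\leq2g+1$. Put $\varphi=P_0/W^\flat+s_1x$ with $s_1$ generic. Then $\varphi$ has a pole at infinity, and its critical points with finite critical value are nondegenerate and distinct from the fixed roots. The values of $\varphi$ at these critical points and at the fixed roots are pairwise distinct, because their derivatives with respect to $s_1$ are the points themselves. Hence each singular member of the pencil $W^\flat(\varphi+s)$, $s\in\C$, arises from the collision of exactly two roots.

Choose a distinguished system of paths from a base point to the singular values of $s$. Each path gives a pair of roots and a vanishing cycle on $\mathcal C$. These pairs are the edges of a connected graph on the $2g+2$ roots. Indeed, the monodromy of $\varphi$ is transitive on the moving roots, and each fixed root $c$ meets a moving root at $s=-\varphi(c)$. Now $H_1(\mathcal C,\mathbb Z/2)$ is the group of even sets of roots modulo complementation, and the intersection form counts common elements modulo two \cite{Mu}. Consequently the vanishing cycles span $H_1(\mathcal C,\mathbb Q)$, and any two of them are linked by a chain in which consecutive cycles have nonzero intersection number.

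By the Picard--Lefschetz formula, a subgroup of finite index in the monodromy group contains a nonzero power of the transvection along each vanishing cycle. A nonzero subspace of $H_1(\mathcal C,\mathbb Q)$ stable under such a subgroup therefore contains one vanishing cycle, and then all of them. An abelian subvariety of the geometric generic Jacobian is defined over a finite extension of $\C(T,\eta)$, so its homology is stable under a subgroup of finite index. Hence that Jacobian is simple, and so is the very general one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonint}]
Write $\mathbf x=(x_1,\dots,x_g)$, and suppose that some elementary first integral depends on $(\eta,\mathbf x)$.

\emph{Step 1.} We use the following theorem of Prelle and Singer \cite{PS}. Let $(L,\Delta)$ be an elementary extension of a differential field $(K,\Delta)$ of characteristic zero with the same constants, and let $D$ be a $K$-linear combination of the derivations in $\Delta$. If $D$ annihilates a nonconstant element of $L$, then it annihilates some $F=v_0+\sum\gamma_r\log v_r$, with the $v_r$ algebraic over $K$ and the $\gamma_r$ constant, which is not annihilated by all of $\Delta$.

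Take $\Delta=\{\delta,\partial/\partial\eta_i,\partial/\partial x_i\}$, and let $L$ be an elementary extension of $K_0=\C(T,\eta,\mathbf x,y_1,\dots,y_g,a_0)$ containing our first integral. Apply the theorem to $D_\xi$ and to the field $K$ generated by $K_0$ and the constants of $L$. Choose a transcendence basis of $K$ over $K_0$ consisting of constants. Its elements enter the $v_r$ and $\gamma_r$ as independent parameters, and we give them generic complex values. We obtain
\[
F=v_0+\sum_r\gamma_r(T)\log v_r,\qquad D_\xi F=0,\qquad\delta\gamma_r=0,
\]
where the $\gamma_r$ and $v_r$ are algebraic functions and $F$ depends on $(\eta,\mathbf x)$. These properties persist under analytic continuation.

\emph{Step 2.} The map $A\mapsto\hbar A$ identifies $\cM_\theta$ with $\cM_{\hbar\theta}$. It fixes $\mathbf x$, multiplies $\eta$ by $\hbar^2$, and multiplies each time by $\hbar$ or $\hbar^2$. In \eqref{split}, $X$ is quadratic in $A$ and $D^0$ is linear. So in the coordinates of $\cM_{\hbar\theta}$, again written $(T,\eta,\mathbf x)$, we have
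\[
(X+\hbar D^0)F=0.
\]
The fields depend on $\hbar$ only through $\hbar\theta$. By the first part of Lemma \ref{simpleJ}, they are holomorphic at $\hbar=0$ near a generic point $(T,\eta,\mathbf x)$. Write $X=X^{(0)}+\hbar X^{(1)}+\cdots$. Each $X^{(i)}$ involves only the derivations $\partial/\partial x_k$.

The $v_r$ and $\gamma_r$ are now algebraic in $\hbar$ as well. Their Puiseux expansions give
\[
F=F^*(T,\hbar)+\sum_{k\geq\kappa}\hbar^kF_k(T,\eta,\mathbf x),
\]
where the exponents $k$ are rational with bounded denominator and $F_\kappa$ depends on $(\eta,\mathbf x)$. All terms in $\log\hbar$, and all terms of order less than $\kappa$, are collected in $F^*$. For fixed $(T,\eta)$, each $F_k$ has the form allowed in Lemma \ref{jacobian}. Since $(X+\hbar D^0)F^*$ depends only on $(T,\hbar)$, the coefficients of $\hbar^\kappa$ and $\hbar^{\kappa+1}$ show that
\begin{equation}\label{orders}
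X^{(0)}F_\kappa\qquad\text{and}\qquad X^{(0)}F_{\kappa+1}+X^{(1)}F_\kappa+D^0|_{\hbar=0}\,F_\kappa
\end{equation}
are functions of $T$ alone.

\emph{Step 3.} For very general $(T,\eta)$, the Jacobian at $\hbar=0$ is simple, by Lemma \ref{simpleJ}. Lemma \ref{jacobian}, applied to the first expression in \eqref{orders}, shows that $F_\kappa$ does not depend on $\mathbf x$. Hence $X^{(1)}F_\kappa=0$. By \eqref{Deta}, the second expression gives
\[
X^{(0)}F_{\kappa+1}=\sum_{i,k}\frac{\partial F_\kappa}{\partial\eta_i}\langle z^k\rangle\wp_{ik}+\text{a function of }(T,\eta).
\]
A second application of Lemma \ref{jacobian} yields $\partial F_\kappa/\partial\eta_i=0$ for all $i$. So $F_\kappa$ depends only on $T$, a contradiction.
\end{proof}

We now put the masses back. Let $c_1,\dots,c_N$ be among the unramified poles, and let $\lambda_j$ be the value at $c_j$ of $W\omega$, with $\omega$ the polar part defined above. This is an eigenvalue of $M(c_j)$, and $M(c_j)\neq0$ because $P$ has simple roots. We call $c_j$ \emph{non-resonant} if $2\lambda_j+kW'(c_j)\neq0$ for all integers $k\geq1$. This only excludes simple poles at which $2\theta$ is a negative integer.

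In a basis whose first vector is an eigenvector for $\lambda_j$, a formal solution $\psi_j=(1,v)^{\mathsf T}$ with $v(c_j)=0$ is given by the Riccati equation $Wv'=M_{21}-2M_{11}v-M_{12}v^2$. Non-resonance determines the coefficients of $v$ recursively, as algebraic functions of $A$, and $W\ell_j=M_{11}+M_{12}v$ is regular. So the systems $A^m$ of \eqref{R} are defined for any orders $\nu_j$, and they are of Krall type for generic $m$.

\begin{Corollary}\label{maximal}
Let the $c_j$ be non-resonant, and let $\xi$ be as in Theorem \ref{nonint}. Then $D_\xi$ is tangent to the variety swept out by the $A^m$, with $A$ representing a point of $\cM_\theta$. An elementary function on this variety that is invariant under conjugation, under the mass fields and under $D_\xi$ is a function of $T$ alone.
\end{Corollary}

\begin{proof}
Let $A(s)$ be an integral curve of $D_\xi$. Put $S=H-\xi A$, a polynomial matrix, and $\nabla=\partial_s-\xi\partial_x$. Transport $\psi_j$ and $m_j$ by
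\[
\nabla\psi_j=S\psi_j,\qquad\partial_sm_j=(\xi m_j')_-.
\]
These are triangular linear systems for the coefficients, because $\xi(c_j)=0$. The identity $[\nabla-S,\partial_x-A]=\xi'(\partial_x-A)$ shows that $\varphi=\det(\psi_j,\psi_j'-A\psi_j)$ satisfies $\nabla\varphi=\xi'\varphi$. So $\varphi$ remains zero, and $\psi_j$ remains a formal solution. It agrees with the one chosen above up to a scalar series, which can be absorbed in $m_j$.

Let $R=R_{m(s)}$, $\widehat A=R[A]$ and $\widehat H=(\partial_sR)R^{-1}+RHR^{-1}$. Then $\partial_s\widehat A=\widehat H'+[\widehat H,\widehat A]$. Using $R=G_j(I+m_jE_j)$ and $\nabla E_j=[S,E_j]$, we find
\[
\widehat H-\xi\widehat A=(\nabla R)R^{-1}+RSR^{-1}=(\nabla G_j)G_j^{-1}+G_j\bigl(S+(\nabla m_j)E_j\bigr)G_j^{-1}.
\]
The middle expression is regular at the finite points other than the $c_j$, and the last is regular at $c_j$. As $\widehat H(\infty)=0$, we get $\widehat H=(\xi\widehat A)_-$. Thus $A(s)^{m(s)}$ is an integral curve of $D_\xi$, which proves the tangency.

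Let $F$ be a function as in the statement. By non-resonance, the fields \eqref{delta} span $\C^\nu$ at generic $m$. By Theorem \ref{integrable}\,$(a)$, $F(A^m)$ is therefore independent of $m$. It defines an elementary function on $\cM_\theta$, which is a first integral of $D_\xi$ by the preceding paragraph. Theorem \ref{nonint} applies.
\end{proof}

This completes the proof of Theorem \ref{converse}. At a double pole, Theorems \ref{integrable} and \ref{nonint} together cover all cases.

\begin{Corollary}\label{double}
Let $g\geq1$, and let $A=B(x-c)^{-2}+C(x-c)^{-1}+\cdots$, with $B\neq0$, at a double zero $c$ of $W$. Let the other poles be of unramified or ramified type, with arbitrary exponents. Consider
\[
t\frac{\partial A}{\partial t}=-\frac{B}{(x-c)^2}+\frac{[B,A]}{x-c}.
\]
On the locus $\det B=\tr BC=0$, this equation has a complete set of rational first integrals, and all its solutions are elementary functions of $t$. Off this locus, whatever the exponents, every elementary first integral invariant under conjugation is a function of the times alone.
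\end{Corollary}

\begin{proof}
The equation is the flow of $D_\xi$ with $s=\log t$, where $\xi$ is a constant multiple of $W/(x-c)$. On the stated locus, $c$ is a regular singular point by Remark \ref{simple}. Theorem \ref{integrable} then applies, with $N=\nu=1$ and with $W/(x-c)$ in place of $W$. Otherwise $c$ is of unramified type if $\det B\neq0$, and of ramified type if $\det B=0\neq\tr BC$. Since $\deg\xi=g+2\geq3$, Theorem \ref{nonint} applies.
\end{proof}

\end{document}
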